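# Nonlocality enhances false vacuum decay in string-inspired scalar field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Coleman's bounce for a quartic scalar field with kinetic operator $(\Box+\mu^2)e^{-\Box/M^2}$, without expanding in $\omega=\mu^2/M^2$. We define the decay exponent as the height of the Euclidean action barrier and prove that it decreases strictly with $\omega$, for every splitting of the vacua. Nonlocality therefore enhances tunneling, contrary to an earlier conclusion. An $O(4)$-symmetric bounce attains the barrier for every $M>\mu$, and for almost every smaller $M$ at which the false vacuum is metastable. For all $M\ge\mu$ we prove that the thin-wall formula is asymptotically exact, with no symmetry assumption. Relative to the local theory, the wall tension is $1-\frac3{10}\omega-\frac3{56}\omega^2+\frac{29}{1680}\omega^3+O(\omega^4)$. The thin-wall regime ends at a threshold $1.3\le\omega_c<1.78$. The barrier finally vanishes at an explicit scale $\omega_s$, as $(\omega_s-\omega)^{3/2}$ with a coefficient given in closed form.

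## 1 Introduction

String field theory motivates actions with derivatives of every order, which become important at an energy scale $M$. An exponential form factor softens the ultraviolet behavior without adding poles to the free propagator [1]. Less is known about nonperturbative processes in these theories, because the field equation is both nonlinear and of infinite order.

The basic such process is the decay of a false vacuum. Its rate per unit volume is proportional to $e^{-B}$, where $B$ is the action of the bounce [2]. For a local scalar field, Coleman, Glaser and Martin proved that a bounce of least action exists and is $O(4)$ symmetric [3]. Their rearrangement argument is not available for an exponential form factor.

Ghoshal and Nortier [4] first studied the nonlocal bounce, using the thin-wall approximation and the diffusion method of Ref. [5]. They found a tension ratio $Q\simeq1-2\omega$ and a breakdown of the approximation at $\omega\simeq0.22$, and concluded that nonlocality suppresses the decay. Existence beyond the thin-wall regime was left open. Buoninfante, Miyashita and Yamaguchi [6] obtained the planar wall of the same model to first order in $\omega$, and found it lighter than the local wall. Andrade et al. [7] carried such expansions to second order in a related model.

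Our goal is to treat the bounce at finite $\omega$ and finite splitting. The starting point is that nonlocality can be moved into the interaction, which is convex, so that smearing lowers the action of every configuration. For existence we use the monotonicity trick of Struwe and Jeanjean [8]. For the thin-wall limit we adapt the gluing and slicing ideas developed for phase transitions of finite order [9–11].

Section 2 recalls the model. Section 3 treats the barrier, the bounce and the thin-wall limit. Section 4 computes the wall tension, and Section 5 collects the results and their limitations.

## 2 Short review: Nonlocal scalar field with two vacua

We take the model of Ref. [4], after its field rescaling, with a linear tilt. Lengths are measured in units of $1/\mu$, the field in units of $v=\sqrt{6/\lambda}\,\mu$, and the action in units of $6/\lambda$. The Euclidean Lagrangian on $\mathbb R^4$ is

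$$
\mathcal L=-\tfrac12\varphi(\Delta+1)e^{-\omega\Delta}\varphi+\tfrac14\varphi^4+\tfrac14+h\varphi ,\qquad 0<h<\tfrac{2}{3\sqrt3}. \tag{2.1}
$$

As in Ref. [4], different values of $\omega$ are compared at fixed potential $W(\varphi)+h\varphi$, where $W=\frac14(1-\varphi^2)^2$. The false vacuum $f\in(1/\sqrt3,1)$ satisfies $h=f(1-f^2)$. Its energy density exceeds that of the true vacuum by $\epsilon=2h+O(h^2)$.

Write

$$
\varphi=f-u,\qquad u=G_\omega\psi,\qquad G_\omega=e^{\omega\Delta/2},\qquad \psi\in H^1(\mathbb R^4).
$$

The operator $G_\omega$ is convolution with a normalized Gaussian. Relative to the false vacuum, the action is

$$
S_\omega[\psi]=\int\Big[\tfrac12|\nabla\psi|^2-\tfrac12\psi^2+U(G_\omega\psi)\Big],\qquad U(u)=\tfrac32f^2u^2-fu^3+\tfrac14u^4 . \tag{2.2}
$$

The interaction is convex, since $U''=3\varphi^2$. We write $\|\cdot\|$ for the $H^1$ norm and $\|\cdot\|_p$ for the $L^p$ norm. The letters $c,C$ denote positive constants.

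We need two other forms of the action. The first separates off the local potential $P(u)=U(u)-\frac12u^2$:

$$
S_\omega=K[u]+\int P(u),\qquad K[u]=\tfrac12\sum_{n\ge1}c_n\|\nabla^nu\|_2^2,\qquad c_n=\frac{\omega^{n-1}(n-\omega)}{n!}. \tag{2.3}
$$

Here $\sum c_ns^n=1+(s-1)e^{\omega s}$, with $s=p^2$. For $\omega\le1$ all $c_n$ are nonnegative. Moreover $e^{-\omega s}\ge1-\omega s$ gives $K\ge\frac{1-\omega}2\|\nabla\psi\|_2^2$.

The second form separates off the quadratic part:

$$
S_\omega=\tfrac12a[u]-f\!\int u^3+\tfrac14\!\int u^4,\qquad a[u]=\int\!\frac{d^4p}{(2\pi)^4}A(p^2)|\hat u|^2, \tag{2.4}
$$

where $A(s)=(s-1)e^{\omega s}+3f^2$. For $\omega\le1$, $A\ge3f^2-1>0$. For $\omega>1$ its minimum is $3f^2-e^{\omega-1}/\omega$, at $s=1-1/\omega$. The false vacuum is therefore linearly stable for $\omega<\omega_s$, where

$$
e^{\omega_s-1}=3f^2\omega_s,\qquad \omega_s>1 . \tag{2.5}
$$

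As $h\to0$, $\omega_s\to3.29$ approximately. The case $f=1$ of this quadratic form was studied in Refs. [6, 12]. For $\omega<\omega_s$ there is $\kappa>0$ with $a\ge2\kappa\|\psi\|^2$, and hence

$$
S_\omega[\psi]\ge\kappa\|\psi\|^2-\|u\|_2\|u\|_4^2 . \tag{2.6}
$$

## 3 Model of the bounce

### 3.1 Decay exponent

A bounce is a nonzero critical point of $S_\omega$. The one relevant to decay is the saddle separating the false vacuum from configurations of negative action. We therefore define

$$
B(\omega)=\inf_\gamma\max_\tau S_\omega[\gamma(\tau)], \tag{3.1}
$$

where $\gamma$ runs over continuous paths of $O(4)$-symmetric fields in $H^1$, from $0$ to a point with $S_\omega<0$. Dropping the symmetry requirement defines $B^*(\omega)\le B(\omega)$. Such paths exist because $P(2f)<0$. Both numbers are positive for $\omega<\omega_s$, by Eq. (2.6) and the Sobolev inequality.

Let $B_0$ be the action of Coleman's local bounce. The variational theorem of Ref. [3] states that

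$$
-\int P(u)\le\frac{\|\nabla u\|_2^4}{16B_0}\qquad\text{for all }u\in H^1, \tag{3.2}
$$

with equality for that bounce. For $\omega<1$ it follows that $S_\omega\ge\frac{1-\omega}2D-D^2/(16B_0)$, where $D=\|\nabla u\|_2^2$. Every path must cross the maximum of this parabola, so

$$
B^*(\omega)\ge(1-\omega)^2B_0 . \tag{3.3}
$$

At $\omega=0$, the dilations of Coleman's bounce form a path with maximum $B_0$. Thus $B(0)=B^*(0)=B_0$, and Eq. (3.1) extends the usual exponent.

### 3.2 Dependence on the nonlocal scale

Since $\partial_\omega u=\frac12\Delta u$ at fixed $\psi$, an integration by parts gives the exact relation

$$
\partial_\omega S_\omega[\psi]=-\tfrac12\int U''(u)|\nabla u|^2=-\tfrac32\int\varphi^2|\nabla\varphi|^2 . \tag{3.4}
$$

Apply the Sobolev inequality to $\varphi|\varphi|-f^2$, whose modulus is at least $f|u|/2$. This gives $\int\varphi^2|\nabla\varphi|^2\ge c\|u\|_4^2$. Since $\|G_\omega\psi\|_4$ decreases with $\omega$, integration yields

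$$
S_{\omega_1}[\psi]-S_{\omega_2}[\psi]\ge c\,(\omega_2-\omega_1)\,\|G_{\omega_2}\psi\|_4^2,\qquad\omega_1<\omega_2 . \tag{3.5}
$$

Hence $B$ and $B^*$ are nonincreasing.

To see that they decrease strictly, let $\omega_2<\omega_s$ and $u=G_{\omega_2}\psi$. We have

$$
\int|u|^3\le\|u\|_4\|u\|_{8/3}^2\le C\|u\|_4\,a[u].
$$

So there is $\eta>0$ such that $S_{\omega_2}[t\psi]$ is nondecreasing in $t\in[0,1]$ whenever $\|u\|_4\le2\eta$.

Take a path for $\omega_1$. Multiply each of its points by a continuous function of $\|u\|_4$ with values in $[0,1]$, equal to $0$ below $\eta$ and to $1$ above $2\eta$. The endpoint has negative action, so it is unchanged. By Eq. (3.5), each new point is either $0$, or has $S_{\omega_2}$ lower than the old $S_{\omega_1}$ by at least $c\eta^2(\omega_2-\omega_1)$. The same argument applies to $B^*$. Therefore

$$
\boxed{B(\omega_2)<B(\omega_1),\qquad B^*(\omega_2)<B^*(\omega_1)\qquad\text{for }0\le\omega_1<\omega_2<\omega_s.} \tag{3.6}
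$$

### 3.3 Existence of the bounce

We show that **a smooth $O(4)$-symmetric bounce with action $B(\omega)$ exists for every $\omega<1$, and for almost every $\omega\in[1,\omega_s)$.** The case $\omega=0$ is Ref. [3], so let $\omega>0$.

*Compactness.* Let $\psi_n$ be a bounded radial sequence with $S_\omega'[\psi_n]\to0$. The functions $u_n$ are radial and bounded in $H^1\cap L^\infty$. By Strauss's theorem [13] and interpolation, a subsequence converges in every $L^p$ with $2<p<\infty$. The quadratic part of $S_\omega$ defines an isomorphism $H^1\to H^{-1}$, so $\psi_n$ converges in $H^1$. By rotation invariance, the limit solves the full field equation

$$
-\Delta\psi-\psi+G_\omega U'(u)=0 . \tag{3.7}
$$

*Almost every $\omega$.* The monotone function $B$ is differentiable almost everywhere. At such a point take $\delta_n\downarrow0$ and paths $\gamma_n$ with

$$
\max S_{\omega-\delta_n}[\gamma_n]\le B(\omega)+C\delta_n .
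$$

At the points of $\gamma_n$ where $S_\omega\ge B(\omega)-\delta_n$, Eq. (3.5) bounds $\|u\|_4$ uniformly in $n$. Eq. (2.6) then confines these points to a fixed ball.

Suppose there were no critical point at level $B(\omega)$. By compactness, $\|S_\omega'\|$ would be bounded below near that level on a larger ball. The deformation lemma [14, Lemma 2.3] then gives an $\alpha>0$ and a continuous map with three properties:

- it never raises $S_\omega$;
- it fixes all points with $S_\omega\le0$;
- it sends the points of the ball with $S_\omega\le B+\alpha$ into $\{S_\omega\le B-\alpha\}$.

For large $n$, the image of $\gamma_n$ would stay strictly below $B(\omega)$. This contradicts Eq. (3.1).

*Every $\omega<1$.* For a solution, put $\mathcal J=3\int\varphi^2|\nabla\varphi|^2$. Multiplying Eq. (3.7) by $-\Delta\psi$ gives

$$
\mathcal J=\|\nabla\psi\|_2^2-\|\Delta\psi\|_2^2 .
$$

Next multiply it by $x\cdot\nabla\psi$, and use $G_\omega(x\cdot\nabla\psi)=x\cdot\nabla u+\omega\Delta u$. This gives $4S_\omega=\|\nabla\psi\|_2^2-\omega\mathcal J$. (The step is justified by replacing $x$ with uniformly Lipschitz cutoffs and using dominated convergence.) Since $0\le\mathcal J\le\|\nabla\psi\|_2^2$, every solution obeys

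$$
(1-\omega)\|\nabla\psi\|_2^2\le4S_\omega\le\|\nabla\psi\|_2^2 . \tag{3.8}
$$

Now choose $\omega_n\uparrow\omega<1$ at which bounces $\psi_n$ exist. The maximum along a fixed path is continuous in $\omega$ and $B$ is nonincreasing, so $B(\omega_n)\to B(\omega)$. Eq. (3.8) bounds $\|\nabla\psi_n\|_2$, and hence $\|\psi_n\|_4$. Eq. (2.6) then bounds $\|\psi_n\|$.

Since $G_{\omega_n}\to G_\omega$ in operator norm on $H^1$, we have $S_\omega'[\psi_n]\to0$ and $S_\omega[\psi_n]\to B(\omega)$. Compactness completes the proof.

*Least action.* Ref. [4] defines the exponent as the least action among all bounces. Call this infimum $B_{\min}$. For $\omega<\frac12$, Eq. (3.8) shows that any bounce satisfies

$$
\int P=S_\omega-K\le-\tfrac{1-2\omega}4\|\nabla\psi\|_2^2 .
$$

Eq. (3.2) then forces $\|\nabla\psi\|_2^2\ge4(1-2\omega)B_0$. Using Eq. (3.8) once more,

$$
(1-\omega)(1-2\omega)B_0\le B_{\min}\le B(\omega)<B_0,\qquad0<\omega<\tfrac12 . \tag{3.9}
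$$

The two upper bounds hold for all $0<\omega<1$. The decay is thus enhanced under either definition.

### 3.4 Loss of metastability

As $\omega\uparrow\omega_s$, the modes with $k^2=k_0^2=1-1/\omega_s$ become soft. Localized solutions with a Bessel profile are known near such instabilities in reaction-diffusion systems [15]. Here we compute the barrier.

A radial field can be written as

$$
u=\int\hat u(k)\,j_k\,d\nu,\qquad j_k(x)=\frac{2J_1(k|x|)}{k|x|},\qquad d\nu=\frac{k^3dk}{8\pi^2}.
$$

Near its minimum $s_{\min}$, $A\simeq3f^2\big[k_0^2(\omega_s-\omega)+\frac12\omega_s^2(s-s_{\min})^2\big]$. Therefore

$$
g=\int\frac{d\nu}{A}\sim\frac{\sqrt2\,k_0}{48\pi f^2\omega_s}\,(\omega_s-\omega)^{-1/2}.
$$

For $p=3,4$, the map $k\mapsto j_k$ is continuous into $L^p$, with $\|j_k\|_p\propto k^{-4/p}$. So $\int\|j_k-j_{k_0}\|_p^2A^{-1}d\nu=o(g)$, because the part away from $k_0$ stays bounded. Put $z=\sqrt{g\,a[u]}$. The Cauchy–Schwarz inequality gives, uniformly in $u$,

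$$
|u(0)|\le z,\qquad\|u-u(0)j_{k_0}\|_p=o(1)\,z .
$$

Sonine's integral $\int_0^\infty J_1^3\,dr=\sqrt3/(2\pi)$ [16, §13.46] gives $I=\int j_{k_0}^3=8\sqrt3\,\pi/k_0^4$. Eq. (2.4) then implies

$$
S_\omega\ge\frac{z^2}{2g}-\big(fI+o(1)\big)z^3 .
$$

Along the ray $\hat u=z/(gA)$, where $u(0)=z$, this is an equality up to $O(z^4)$. The maximum of the right side lies at $z\sim1/(3fIg)\to0$. Hence $B\sim1/(54f^2I^2g^3)$, that is,

$$
\boxed{B(\omega)\sim\frac{8\sqrt2\,\pi}{3}\,f^4\,\omega_s^{1/2}(\omega_s-1)^{5/2}\,(\omega_s-\omega)^{3/2}.} \tag{3.10}
$$

### 3.5 Thin-wall limit

Let $\omega\le1$. Put $w=u/f$, and from now on let $\varphi=1-w$. Define

$$
E=\int\mathcal E,\qquad\mathcal E=\tfrac12\sum_nc_n|\nabla^n\varphi|^2+W(\varphi),\qquad\mathcal V=\tfrac14\|w\|_2^2 .
$$

So $E$ is the action at $h=0$, and $\mathcal V$ measures the bubble volume. The identity $P(fw)=f^4W(1-w)-\frac12f^2(1-f^2)w^2$ gives, uniformly in the field,

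$$
S_\omega=\big(1+O(\epsilon)\big)E-\big(1+O(\epsilon)\big)\,\epsilon\,\mathcal V . \tag{3.11}
$$

The wall tension $T(\omega)$ is the infimum of the one-dimensional version of $E$ over profiles $\varphi=G_\omega\Psi$ with $\Psi-\tanh(r/\sqrt2)\in H^1(\mathbb R)$. Section 4.2 shows that $T$ is positive and nonincreasing.

The main step is an isoperimetric inequality with the sharp leading constant. For each $\eta>0$ there is $C_\eta$ such that every field, symmetric or not, satisfies

$$
\mathcal V\le(1+\eta)\,\frac{\pi^2}2\Big(\frac{E}{2\pi^2T}\Big)^{4/3}+C_\eta E . \tag{3.12}
$$

We prove it here for $0<\omega<1$, where all $c_n>0$. For $\omega=0$ the same proof applies with $N=1$. The endpoint $\omega=1$ is treated in Section 3.6.

*Step 1: truncation.* Let $\mathcal E_N$ and $T_N\le T$ be the one-dimensional density and tension with only the terms $n\le N$ kept. We claim that $T_N\to T$.

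Near-minimizers $\varphi_N$ have bounded $\|\varphi_N'\|_2$. They also have bounded $\|\varphi_N\|_\infty$, because $\mathcal E_N\ge\sqrt{2c_1W}\,|\varphi'|$. Remove the Fourier modes $|k|>\Lambda$ of $\varphi_N'$. This changes $\varphi_N$ by $O(1/\Lambda)$ in $L^2$ and by $O(1)$ in $L^\infty$, so it changes $\int W$ by $O(1/\Lambda)$.

The new profile is admissible for $T$. On $|k|\le\Lambda$, the ratio of the full kinetic symbol to the truncated one tends uniformly to $1$. Thus $T\le\liminf T_N+C/\Lambda$ for every $\Lambda$, which proves the claim.

*Step 2: intervals.* Fix a smooth monotone function $F$ with $F=1$ on $(-\infty,-\frac12]$ and $F=0$ on $[\frac12,\infty)$. Put $\theta=F(\varphi)$. On any interval,

$$
T_N|\theta(r_2)-\theta(r_1)|\le\int_{r_1}^{r_2}\mathcal E_N\,dr+C_N\big(\mathcal E_N(r_1)+\mathcal E_N(r_2)\big). \tag{3.13}
$$

For large $C_N$ this is trivial unless both endpoint densities are below $W(\frac12)$. In that case $|\varphi|>\frac12$ at both ends, and the left side vanishes if the two signs agree.

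If the signs differ, continue $\varphi$ past each end by its Taylor polynomial of degree $N-1$, cut off to the nearby vacuum within unit distance. The Taylor coefficients of $\varphi\mp1$ are $O(\mathcal E_N(r_i)^{1/2})$, so each extension costs $O(\mathcal E_N(r_i))$. The extended profile has energy at least $T_N$, which proves Eq. (3.13).

*Step 3: slicing.* Let $\rho\propto e^{-|x|/\Lambda}$ have unit integral. On any line, the superlevel sets of a translate of $\rho$ are intervals. Integrating Eq. (3.13) over the levels gives

$$
T_N\Big|\int\rho\,\theta'\,dr\Big|\le\int\big(\rho+C_N|\rho'|\big)\mathcal E_N\,dr\le\Big(1+\frac{C_N}\Lambda\Big)\int\rho\,\mathcal E\,dr .
$$

We used that an $n$th directional derivative is bounded by $|\nabla^n\varphi|$. Put $\bar\theta=\rho*\theta$. For each $x$, center $\rho$ at $x$ and integrate over the lines parallel to $\nabla\bar\theta(x)$. Then integrate over $x$:

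$$
T_N\|\nabla\bar\theta\|_1\le(1+C_N/\Lambda)\,E . \tag{3.14}
$$

*Step 4: volume.* Pointwise,

$$
\tfrac14w^2\le(1+\eta)\theta+C_\eta W,\qquad\theta\le\theta^{4/3}+CW,\qquad|\nabla\theta|\le C\mathcal E .
$$

The last bound gives $\|\theta-\bar\theta\|_1\le C\Lambda E$. Hence $\mathcal V\le(1+\eta)\int\bar\theta^{4/3}+C_{\eta,\Lambda}E$.

The classical isoperimetric inequality, in its Sobolev form, reads

$$
\int\bar\theta^{4/3}\le\frac{\pi^2}2\Big(\frac{\|\nabla\bar\theta\|_1}{2\pi^2}\Big)^{4/3}.
$$

Insert Eq. (3.14), choose $N$ and then $\Lambda$ large, and rename $\eta$. This proves Eq. (3.12).

*Lower bound on the barrier.* Write $E=2\pi^2TR^3$. Eqs. (3.11) and (3.12) give

$$
S_\omega\ge\big(1-O(\epsilon)\big)\,2\pi^2TR^3-\big(1+\eta+O(\epsilon)\big)\frac{\pi^2}2\epsilon R^4 .
$$

The number $R$ varies continuously along any path, so the path crosses the maximum of the right side. Letting $\eta\to0$ gives $\liminf\epsilon^3B^*\ge27\pi^2T^4/2$.

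*Upper bound.* By density, choose $\Psi$ equal to $\pm1$ outside a bounded interval, with wall energy $T'\le T+\eta$. The fields $w=G_\omega\psi_R$ with $\psi_R(x)=1-\Psi(|x|-R)$ form a path starting at $0$. In any dimension, $E$ is also the integral of

$$
\tilde{\mathcal E}=\tfrac12\big[G_\omega|\nabla\psi|^2-G_\omega(\psi^2)+(G_\omega\psi)^2\big]+W(1-G_\omega\psi). \tag{3.15}
$$

At $|x|=R+r$, this density tends to the one-dimensional one as $R\to\infty$, with uniform Gaussian tails in $r$. Dominated convergence gives $E\sim2\pi^2T'R^3$ and $\mathcal V\sim\frac{\pi^2}2R^4$. Maximizing Eq. (3.11) over $R$ matches the lower bound. We obtain

$$
\boxed{\lim_{\epsilon\to0}\epsilon^3B(\omega)=\lim_{\epsilon\to0}\epsilon^3B^*(\omega)=\frac{27\pi^2}2\,T(\omega)^4,\qquad0\le\omega\le1.} \tag{3.16}
$$

### 3.6 End of the thin-wall regime

For $\omega>1$ the coefficient $c_1$ is negative. Let $\omega_c$ be the supremum of the $\omega$ for which $E\ge0$ on all radial fields. We show that

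$$
\boxed{1.3\le\omega_c<1.78,} \tag{3.17}
$$

and that, as $\epsilon\to0$, $B$ diverges for $\omega<\omega_c$ and stays bounded for $\omega>\omega_c$.

*Lower bound.* Interpolation inequalities play the same role in finite-order models [10]; we need an explicit constant. Put

$$
D=\|\nabla\varphi\|_2^2,\quad X=\|\Delta\varphi\|_2,\quad Y=\|1-\varphi^2\|_2,\quad H=\int(1-\varphi^2)_+|\nabla\varphi|^2 .
$$

Define $\xi(\varphi)$ by $\xi'=1-\frac32(1-\varphi^2)_+$ and $\xi(0)=0$. Then $|\xi|\le\frac12|1-\varphi^2|$, so

$$
D-\tfrac32H=-\int\xi(\varphi)\,\Delta\varphi\le\tfrac12XY .
$$

Let $\chi$ be $\varphi$ clipped to $[-1,1]$. Integrate the divergence of $\chi|\nabla\varphi|\nabla\varphi$, using $\|\nabla^2\varphi\|_2=X$ and $\|\chi\nabla\varphi\|_2^2=D-H$. This gives

$$
\int_{|\varphi|<1}|\nabla\varphi|^3\le2X\sqrt{D-H}.
$$

By Hölder's inequality, $H^3\le4X^2Y^2(D-H)\le2X^2Y^2(XY+H)$. Hence $H\le1.77XY$ and $D\le3.16XY$.

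For $1\le\omega\le2$ we have $c_n\ge0$ for all $n\ge2$. Therefore

$$
E\ge-\tfrac{\omega-1}2D+\tfrac{c_2}2X^2+\tfrac14Y^2\ge\Big(\sqrt{c_2/2}-1.58(\omega-1)\Big)XY .
$$

At $\omega=1.3$ we have $c_2=0.455$, and the bracket is positive.

This estimate also completes Section 3.5. At $\omega=1$ it gives $D\le6.32E_1$, where the subscript is the value of $\omega$. For $\omega'<1$ and $n\ge2$ we have $c_n(\omega')\le c_n(1)$. So, for the same field $\varphi$,

$$
E_{\omega'}\le\big(1+3.16(1-\omega')\big)E_1 .
$$

Since $T(\omega')\ge T(1)$, Eq. (3.12) at $\omega'$ close to $1$ implies Eq. (3.12) at $\omega=1$.

*Upper bound.* Put $k^2=1-1/\omega$ and $\alpha=e^{\omega-1}/\omega$. The striped field $\varphi=b\cos kr$ has mean action density $\frac14-\frac\alpha4b^2+\frac3{32}b^4$. At $b^2=4\alpha/3$ this equals $\frac14-\frac{\alpha^2}6$, which is negative at $\omega=1.78$ and slightly below.

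Take $\psi=1-be^{\omega k^2/2}\cos k|x|$, cut off over unit distance at radius $R$. By Eq. (3.15), $E/(\frac{\pi^2}2R^4)$ tends to that negative density as $R\to\infty$. Thus $\omega_c<1.78$.

*The two regimes.* At fixed $\psi$,

$$
|S_\omega-E_\omega|\le C(1-f)\big(\|\psi\|^2+\|\psi\|^3\big).
$$

For $\omega>\omega_c$, a straight path to a field with $E_\omega<0$ therefore bounds $B$ uniformly for small $\epsilon$.

For $\omega<\omega'<\omega_c$, Eq. (3.5) at $f=1$ gives $E_\omega\ge c\|G_{\omega'}\psi\|_4^2$. Eq. (2.6) at $\omega'$ then gives $E_\omega\ge\kappa\|\psi\|^2/(1+C\|\psi\|)$. On any fixed ball, $S_\omega\ge E_\omega/2$ for small $\epsilon$. Hence $B\to\infty$.

## 4 Solution of the soliton

### 4.1 Local solution

The local kink is $\varphi_0=\tanh(r/\sqrt2)$, with $T(0)=2\sqrt2/3$. We use two standard stability facts [17]:

- The operator $L=-\partial_r^2+W''(\varphi_0)$ is coercive in $H^1$ on functions orthogonal to $\varphi_0'$.
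- Profiles whose local energy tends to $T(0)$ approach translates of $\varphi_0$ in $H^1$.

Put $I_n=\|\varphi_0^{(n)}\|_2^2$. The substitution $dr=\sqrt2\,d\varphi_0/(1-\varphi_0^2)$ gives, in units of $T(0)$,

$$
(I_1,I_2,I_3,I_4)=\big(1,\tfrac25,\tfrac47,\tfrac85\big),
$$

$$
\int W(\varphi_0)=\tfrac12,\qquad\int W''(\varphi_0)\varphi_0''^2=\tfrac4{35},\qquad\int\varphi_0\varphi_0''^3=-\tfrac8{105}.
$$

### 4.2 Nonlocal solution

Define $Q(\omega)=T(\omega)/T(0)$. Eq. (3.4) also holds in one dimension, so $Q$ is nonincreasing. Keeping only $c_1$ gives $Q\ge\sqrt{1-\omega}$.

At $\omega=1$, keep only $c_2=\frac12$. To the right of the last zero of $\varphi$, put $y=1-\varphi$, so that $W\ge y^2/4$. Place that zero at the origin. Expanding $\int_0^\infty(y''+\sqrt2y'+y)^2\ge0$ gives

$$
\int_0^\infty(y''^2+y^2)\ge\sqrt2\,y'(0)^2+2y'(0)+\sqrt2\ge\frac1{\sqrt2}.
$$

The region to the left of the first zero contributes equally, so $T(1)\ge\sqrt2/4$. Thus

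$$
\max\big(\sqrt{1-\omega},\tfrac38\big)\le Q(\omega)\le1,\qquad0\le\omega\le1 . \tag{4.1}
$$

We now expand at small $\omega$. The first-order correction to the profile, found in Ref. [6], is

$$
\varphi_1=\tfrac32r\varphi_0'+2\varphi_0'',\qquad L\varphi_1=-(\varphi_0^3)''.
$$

We show that it determines the tension through third order. Consider the odd admissible profile

$$
\varphi_*=G_\omega\big[\varphi_0+\omega(\varphi_1-\tfrac12\varphi_0'')\big].
$$

It equals $\varphi_0+\omega\varphi_1+O(\omega^2)$ in every Sobolev norm. Let $E^{(4)}$ be the wall energy truncated at $n=4$. Its Euler–Lagrange expression at $\varphi_*$ is $O(\omega^2)$ in $L^2$. The omitted symbol is at most $\omega^4s^5e^{\omega s}$, so

$$
T\le E[\varphi_*]=E^{(4)}[\varphi_*]+O(\omega^4).
$$

Conversely, let $E[\varphi]\le E[\varphi_*]$. The local energy of $\varphi$ is at most $E[\varphi]/(1-\omega)\le T(0)+O(\omega)$. After a translation, $y=\varphi-\varphi_*$ is therefore small in $H^1$ and orthogonal to $\varphi_0'$. Expand around $\varphi_*$ and drop the nonnegative higher-derivative terms quadratic in $y$. The coercivity of $L$ gives

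$$
E[\varphi]\ge E^{(4)}[\varphi]\ge E^{(4)}[\varphi_*]-C\omega^2\|y\|+c\|y\|^2\ge E^{(4)}[\varphi_*]-O(\omega^4).
$$

Hence $T=E^{(4)}[\varphi_*]+O(\omega^4)$.

Changing $\varphi_*$ by $O(\omega^2)$ changes $E^{(4)}$ only by $O(\omega^4)$. We may therefore evaluate it on $(\varphi_0+2\omega\varphi_0'')(\beta r)$, with $\beta=1+\frac32\omega$:

$$
Q=\frac1\beta\Big(\frac12+\frac45\omega+\frac8{35}\omega^2-\frac{64}{105}\omega^3\Big)+\frac12\sum_{n=1}^4c_n\beta^{2n-1}\big(I_n-4\omega I_{n+1}+4\omega^2I_{n+2}\big)+O(\omega^4).
$$

The contributions are as follows.

| Term | $1$ | $\omega$ | $\omega^2$ | $\omega^3$ |
|---|---|---|---|---|
| potential | $1/2$ | $1/20$ | $43/280$ | $-1411/1680$ |
| $n=1$ | $1/2$ | $-11/20$ | $-1/140$ | $62/35$ |
| $n=2$ | | $1/5$ | $-12/35$ | $-33/70$ |
| $n=3$ | | | $1/7$ | $-121/210$ |
| $n=4$ | | | | $2/15$ |

Their sum is

$$
\boxed{Q(\omega)=1-\frac3{10}\,\omega-\frac3{56}\,\omega^2+\frac{29}{1680}\,\omega^3+O(\omega^4).} \tag{4.2}
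$$

By Eq. (3.16), the thin-wall ratio of exponents is $B/B_0\to Q^4=1-\frac65\omega+O(\omega^2)$.

Ref. [4] obtains $1-8\omega$ for this ratio, which violates the lower bounds (3.3) and (3.9). That calculation inserts an approximate profile into the on-shell expression $\frac14\int(1-\varphi^4)$. This expression is not stationary, so an $O(\omega)$ error in the profile changes the leading correction. Note also that any $Q<1$, including the one in Ref. [4], lowers the exponent and raises the rate.

## 5 Discussion and conclusion

We have studied vacuum decay in the model (2.1) at finite nonlocal scale. Our findings are the following.

- **Nonlocality enhances the decay.** For every tilt, the barrier decreases strictly from Coleman's value to zero as $\omega$ runs from $0$ to $\omega_s$ (Eqs. (3.6) and (3.10)).
- **The bounce exists beyond the thin-wall regime.** It exists for every $M>\mu$ and every tilt, and for almost every smaller $M$ with $\omega<\omega_s$. This answers the existence question of Ref. [4] for $M>\mu$.
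- **The thin-wall formula is asymptotically exact for all $M\ge\mu$.** Nonspherical configurations do not lower its leading term (Eq. (3.16)).
- **The tension does not vanish at $\omega\simeq0.22$.** It is at least $3/8$ of the local value up to $\omega=1$. Eq. (4.2) gives it through third order with a controlled remainder; the linear term already follows from the profile of Ref. [6].
- **The thin-wall regime ends at $1.3\le\omega_c<1.78$.** Beyond this point an inhomogeneous configuration has lower action than the degenerate vacua, and the exponent stays finite as $\epsilon\to0$.
- **The direction of the effect is general.** The inequality $\int U(G\psi)\le\int U(\psi)$ is Jensen's. It holds in any dimension, for any convex interaction and any smearing by a probability measure.

Several questions remain open. As in Ref. [4], we have assumed that the Euclidean exponent governs the rate, and we have not studied the fluctuation determinant or counted negative modes. At finite tilt we have not shown that $B$, $B^*$ and $B_{\min}$ coincide. The exact value of $\omega_c$ and the thin-wall coefficient for $1<\omega<\omega_c$ are also undetermined.

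## References

[1] L. Buoninfante, G. Lambiase and A. Mazumdar, *Ghost-free infinite derivative quantum field theory*, Nucl. Phys. B 944 (2019) 114646.

[2] S. Coleman, Phys. Rev. D 15 (1977) 2929; C. G. Callan and S. Coleman, Phys. Rev. D 16 (1977) 1762.

[3] S. Coleman, V. Glaser and A. Martin, Commun. Math. Phys. 58 (1978) 211.

[4] A. Ghoshal and F. Nortier, *Fate of the false vacuum in string-inspired nonlocal field theory*, JCAP 08 (2022) 047, arXiv:2203.04438.

[5] G. Calcagni and G. Nardelli, *Nonlocal instantons and solitons in string models*, arXiv:0802.4395.

[6] L. Buoninfante, Y. Miyashita and M. Yamaguchi, *Topological defects in nonlocal field theories*, JHEP 11 (2022) 104, arXiv:2203.04942.

[7] I. Andrade, R. Menezes, A. Yu. Petrov and P. J. Porfírio, *Kink solutions in nonlocal scalar field theory models*, arXiv:2407.21711.

[8] M. Struwe, Acta Math. 160 (1988) 19; L. Jeanjean, Proc. Roy. Soc. Edinburgh A 129 (1999) 787.

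[9] L. Modica, Arch. Rational Mech. Anal. 98 (1987) 123; I. Fonseca and C. Mantegazza, SIAM J. Math. Anal. 31 (2000) 1121.

[10] M. Cicalese, E. N. Spadaro and C. I. Zeppieri, *Asymptotic analysis of a second-order singular perturbation model for phase transitions*, arXiv:0911.0786.

[11] G. C. Brusca, D. Donati and C. Trifone, *Singular perturbations models in phase transitions for anisotropic higher-order materials*, arXiv:2503.13035.

[12] I. Ya. Aref'eva, *Nonlocal string tachyon as a model for cosmological dark energy*, arXiv:astro-ph/0410443.

[13] W. A. Strauss, Commun. Math. Phys. 55 (1977) 149.

[14] M. Willem, *Minimax Theorems*, Birkhäuser (1996).

[15] D. J. Hill, *The role of spatial dimension in the emergence of localised radial patterns from a Turing instability*, arXiv:2405.16927.

[16] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press (1944).

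[17] D. B. Henry, J. F. Perez and W. F. Wreszinski, Commun. Math. Phys. 85 (1982) 351.
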